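\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\circum}{circ}

\title[A greedy proof of the circumference bound for tough graphs]
{A greedy proof of the logarithmic circumference bound for tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C38; Secondary 05C40}
\keywords{Toughness, circumference, detour distance}

\begin{document}
\begin{abstract}
Segal and Verstraete showed that a $2$-connected $t$-tough graph of
circumference $\ell$ has at most $\ell(1+1/t)^{\lfloor\ell/2\rfloor-1}$
vertices. We give a short proof from first principles. One greedy rule for
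deleting vertices replaces the treedepth theorem on which their argument rests.
\end{abstract}
\maketitle

\section*{AI declaration statement}
This note, including its proofs, was produced by Claude, an AI system. The
ideas taken from earlier work are identified at the end of the introduction.

\section{Introduction}

All graphs are finite and simple, and the length of a path or cycle is its
number of edges. The \emph{circumference} $\circum(G)$ is the greatest length
of a cycle in $G$, and $\omega(G)$ counts the components of $G$. For $t>0$, we
call $G$ \emph{$t$-tough} if every $S\subseteq V(G)$ with $\omega(G-S)\ge2$
satisfies $\omega(G-S)\le|S|/t$. Logarithms are to base $e$.

Chv\'atal~\cite{Chvatal} introduced toughness in order to study Hamiltonian
cycles; the survey~\cite{BBS} describes the work that followed. Broersma, van
den Heuvel, Jung, and Veldman~\cite{BHJV} asked how long a cycle is forced by an
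arbitrary fixed toughness, and proposed this answer.

\begin{conjecture}\label{conj:main}
For fixed $t>0$, the $2$-connected $t$-tough graphs of order $n$ have
circumference $\Omega(\log n)$.
\end{conjecture}

They obtained $\Omega(\log n/\log\log n)$ in general and $\Omega(\log n)$ for
$3$-connected graphs. Planar graphs were treated by B\"ohme, Broersma, and
Veldman~\cite{BBV}. Two proofs of the whole conjecture appeared in September
2026. Shan~\cite{Shan} showed that
$\circum(G)\ge\log n/\log(\lceil1/t\rceil+2)$, and Segal and
Verstraete~\cite{SV} obtained a better leading constant. We give a simpler
proof of the latter result.

\begin{theorem}[Segal and Verstraete]\label{thm:main}
Let $t>0$. If a $2$-connected $t$-tough graph $G$ has $n$ vertices and
circumference $\ell$, then
\begin{equation}\label{eq:main}
 n\le\ell(1+1/t)^{\lfloor\ell/2\rfloor-1}.
\end{equation}
Consequently,
\begin{equation}\label{eq:asymptotic}
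 \ell\ge\frac{2\log n-2\log\log n}{\log(1+1/t)}-O_t(1).
\end{equation}
\end{theorem}

For $t\le1$, constructions in~\cite{BHJV} show that the order $\log n$ cannot
be raised. For $t\ge15$, a polynomial lower bound is known~\cite{SV2}.

Both \cite{SV} and \cite{Shan} depend on the theorem of Bria\'nski, Joret,
Majewski, Micek, Seweryn, and Sharma~\cite{BJM} that circumference bounds
treedepth in $2$-connected graphs. That theorem takes two inductions: one glues
optimal elimination forests along a block tree, and the other builds a long
path through the blocks. To reach \eqref{eq:main}, Segal and Verstraete extract
a sharper statement from the second induction and apply it to an auxiliary
$2$-connected graph.

Here all of this is replaced by a rule: \emph{after deleting a vertex $x$,
delete from each resulting component a vertex whose longest path to $x$ was as
short as possible.} A single short induction, Lemma~\ref{lem:chain}, analyzes
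the rule. The proof needs no treedepth, blocks, or auxiliary graph, and it
quotes no theorem, not even Menger's.

The new ingredients are the rule and its analysis. The outer frame comes
from~\cite{SV}: remove a longest cycle, close a long path with an arc of that
cycle, and count the other vertices level by level. Lemma~\ref{lem:chain} does
the job of \cite[Lemmas~3 and~4]{BJM}, and shares two elementary moves with
their proofs, namely joining paths at a cut vertex and extending a path to a
deleted vertex. Vertices that minimize the length of a longest path from a given
vertex were studied, for a different purpose, by Chartrand, Haynes, Henning, and
Zhang~\cite{CHHZ}, who call them \emph{detour neighbors}.

\section{Greedy chains and long paths}\label{sec:chains}

Consider a sequence $(H_0,x_0),\dots,(H_m,x_m)$ of connected graphs $H_i$ with
vertices $x_i\in V(H_i)$. For $w\in V(H_i)$, let $D_i(w)$ be the length of a
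\emph{longest} $x_i$--$w$ path in $H_i$. The sequence is a \emph{greedy chain of
length $m$} if, for $0\le i<m$,
\begin{enumerate}
\item[(a)] $H_{i+1}$ is a component of $H_i-x_i$, and
\item[(b)] $D_i(x_{i+1})\le D_i(w)$ for every $w\in V(H_{i+1})$.
\end{enumerate}
Any run of consecutive terms of a greedy chain is again a greedy chain.

\begin{lemma}\label{lem:chain}
Every greedy chain of length $m\ge1$ has an index $j<m$ such that $H_{j+1}$ is a
component of $H_0-x_j$ and $D_0(w)\ge m$ for all $w\in V(H_{j+1})$. In
particular, $D_0(x_m)\ge m$.
\end{lemma}

\begin{proof}
We use induction on $m$. Choose $j\ge0$ least such that
\begin{equation}\label{eq:choice}
 D_j(x_{j+1})\ge m-j,
\end{equation}
and then $i\ge0$ least such that $K=H_{j+1}$ is a component of $H_i-x_j$.
The values $j=m-1$ and $i=j$ qualify, so these indices exist and $i\le j<m$.

There is an $x_i$--$x_j$ path $P$ in $H_i$ of length at least $j-i$. This is
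trivial if $i=j$, and otherwise follows by induction from the chain
$(H_i,x_i),\dots,(H_j,x_j)$. The path $P$ avoids $K$, since it starts outside
$K$ and could enter $K$ only from its last vertex $x_j$. For any $w\in V(K)$,
(b) and \eqref{eq:choice} give an $x_j$--$w$ path in $H_j$ of length at least
$m-j$, and by (a) its vertices after $x_j$ lie in $K$. Appending it to $P$ shows
that
\begin{equation}\label{eq:long}
 D_i(w)\ge m-i\qquad\text{for all }w\in V(K).
\end{equation}

It remains to show that $i=0$. If $i>0$, then by the minimality of $i$ some
$w\in V(K)$ has a neighbor in $V(H_{i-1})\setminus V(H_i)$. By (a), this
neighbor is $x_{i-1}$. Adding the edge $wx_{i-1}$ to a longest $x_i$--$w$ path
in $H_i$ produces a path between $x_i$ and $x_{i-1}$ in $H_{i-1}$. So
\eqref{eq:long} yields $D_{i-1}(x_i)\ge m-(i-1)$, contrary to the minimality
of~$j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

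Let $G$ be as in the theorem, and fix a cycle $C$ of length $\ell$. Say that a
greedy chain \emph{starts on $C$} if $x_0\in V(C)$, the graph $H_1$ is a
component of $G-V(C)$, and $H_0=G[V(H_1)\cup\{x_0\}]$. We show that such chains
are short, so that a few rounds of greedy deletion exhaust $G-V(C)$. Toughness
then limits the number of vertices deleted in each round.

\begin{lemma}\label{lem:short}
A greedy chain that starts on $C$ has length $m\le\lfloor\ell/2\rfloor-1$.
\end{lemma}

\begin{proof}
Take $j$ from Lemma~\ref{lem:chain}. The graph $G-x_j$ is connected and contains
vertices of $C$, so it has an edge $wz$ with $w\in V(H_{j+1})$ and
$z\notin V(H_{j+1})$. Since $H_{j+1}$ is a component of $H_0-x_j$ and $H_0$ is
induced, $z\notin V(H_0)$. As $w\in V(H_1)$, it follows that
$z\in V(C)\setminus\{x_0\}$. A longest $x_0$--$w$ path in $H_0$, the edge $wz$,
and a longer arc of $C$ from $z$ to $x_0$ now form a cycle. Since
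$D_0(w)\ge m$, we get $m+1+\lceil\ell/2\rceil\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In proving \eqref{eq:main} we may assume $n>\ell$. Let $N\subseteq V(C)$ be the
set of neighbors of some component of $G-V(C)$. No two vertices of $N$ are
consecutive on $C$, or we could lengthen $C$ through that component. Hence
$N\ne V(C)$, so $G-N$ is disconnected and $\ell>|N|\ge2t$. Therefore
\begin{equation}\label{eq:tough}
 \omega(G-S)\le|S|/t\qquad\text{whenever }V(C)\subseteq S\subseteq V(G):
\end{equation}
this is toughness if $\omega(G-S)\ge2$, and follows from $|S|\ge\ell>t$
otherwise.

We construct sets $V(C)=S_0\subseteq S_1\subseteq\cdots$ such that each
component of $G-S_r$ is the last graph of a greedy chain of length $r+1$
starting on $C$. For $r=0$, take $x_0$ to be any neighbor of the component on
$C$, and choose $x_1$ by (b). Given $S_r$, fix one such chain for each component
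of $G-S_r$, and add the last vertices $x_{r+1}$ of these chains to $S_r$ to form
$S_{r+1}$. Each component of $G-S_{r+1}$ is a component of $H_{r+1}-x_{r+1}$ for
one of the chains. We extend that chain by calling this component $H_{r+2}$ and
choosing $x_{r+2}$ by (b).

Put $h=\lfloor\ell/2\rfloor-1$. By Lemma~\ref{lem:short}, $G-S_h$ has no
components, so $S_h=V(G)$. By \eqref{eq:tough},
\[
 |S_{r+1}|=|S_r|+\omega(G-S_r)\le(1+1/t)|S_r|
\]
for every $r$. Thus $n=|S_h|\le\ell(1+1/t)^h$, proving \eqref{eq:main}.

For \eqref{eq:asymptotic}, let $c=2/\log(1+1/t)$. We may assume
$\ell\le c\log n$, and then \eqref{eq:main} gives
\[
 \ell\ge c\log n-c\log\ell\ge c\log n-c\log\log n-c\log c.\qedhere
\]
\end{proof}

\end{document}
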